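\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb{R}}
\def\Res{\mathcal{R}}
\def\U{\mathcal{U}}
\def\jy{\langle y\rangle}

\begin{document}
\title[Zero mass solutions to two-phase filtration equations]{Asymptotic behavior of zero mass solutions to two-phase filtration equations in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to the heat equation with zero mass and a nontrivial first moment approach a dipole for large times, and Kamin and V\'azquez showed that the same happens for the porous medium equation on the line. However, their argument is one-dimensional. We consider nondegenerate filtration equations $u_t=\Delta\Phi(u)$ in $\mathbb{R}^N$, $N\ge2$, whose diffusivity jumps by a factor $\kappa>1$ at $u=0$. We find the asymptotic profile of every solution whose initial datum decays exponentially and has zero mass and a nontrivial first moment. No symmetry or smallness is assumed. The dipole law turns out to hold if and only if $\kappa$ is below an explicit threshold $\kappa_N$. Above it the solution decays at a slower, anomalous rate and becomes radial: the slow phase forms a ball, which is surrounded by the fast one. At the threshold the profile is also radial, and the decay rate is $t^{-(N+1)/2}\sqrt{\log t}$.
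\end{abstract}

\maketitle

\section{Introduction}
\label{sect-introduction}

We study the behavior as $t\to\infty$ of sign-changing solutions to the filtration equation
\begin{equation}
\label{eq:main}
u_t=\Delta\Phi(u),\quad (x,t)\in\R^N\times\R_+,\qquad u(x,0)=u_0(x),\quad x\in\R^N,
\end{equation}
$N\ge2$, when the positive and the negative phases diffuse at different rates. The function $\Phi$ is increasing, $\Phi$ and its inverse are locally Lipschitz, and
\begin{equation}
\label{eq:Phi}
\Phi(s)=\Phi_0(s)+O(|s|^{1+\gamma})\quad\text{as }s\to0,\qquad
\Phi_0(s)=\begin{cases}s,&s\ge0,\\ \kappa s,&s\le0,\end{cases}
\end{equation}
for some $\gamma>0$ and $\kappa>1$. Any two different positive slopes at the origin can be brought to this form by changing the sign of $u$ and the unit of time. The model case $\Phi=\Phi_0$ is the two-phase Stefan problem without latent heat. It also describes two substances, or two competing species, which annihilate each other on contact~\cite{DHMP,Evans}. Its local regularity has been studied in~\cite{Caffarelli-Stefanelli,Kriventsov-SoriaCarro}. We take data such that
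\begin{equation}
\label{eq:data}
|u_0(x)|\le Ce^{-\delta|x|}\quad\text{for some }\delta>0,\qquad \int_{\R^N}u_0=0,
\end{equation}
so that neither phase is in excess. The problem has a unique bounded and integrable weak solution; see~\cite{Brezis-Crandall,Vazquez-book}. The integral of $u$ against any harmonic polynomial is conserved. In particular, the mass remains zero, and the first moment
\[
P=\int_{\R^N}x\,u(x,t)\,dx
\]
does not depend on time.

For the heat equation, if $P\neq0$ the solution behaves like a \emph{dipole}, the derivative of the Gaussian kernel in the direction $-P$; see~\cite{Duoandikoetxea-Zuazua}. Kamin and V\'azquez~\cite{Kamin-Vazquez} obtained a nonlinear version of this law for the porous medium equation on the line, by passing to a primitive of the solution. This device is not available if $N\ge2$. Dipole solutions to the porous medium equation in several dimensions were constructed by Hulshof and V\'azquez~\cite{Hulshof-Vazquez}. They are antisymmetric, and hence correspond to nonnegative solutions in a half-space. No such reduction is possible for~\eqref{eq:main}, because $\Phi$ is not odd. Still, scaling and the conservation of $P$ suggest that $u$ should approach a solution to the model equation of the form
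\begin{equation}
\label{eq:dipole}
D_P(x,t)=t^{-\frac{N+1}2}F_P\Big(\frac x{\sqrt t}\Big),\qquad \int_{\R^N}F_P=0,\quad\int_{\R^N}yF_P(y)\,dy=P.
\end{equation}
We call such a solution a dipole if $e^{|y|}F_P(y)$ is continuous and bounded.

There is a second candidate. Let $\Gamma$ be the fundamental solution of $-\Delta$. If $\Phi=\Phi_0$, the potential $\varphi=\Gamma*u$ solves Barenblatt's equation of elasto-plastic filtration,
\begin{equation}
\label{eq:Barenblatt}
\varphi_t=G(\Delta\varphi),\qquad G(s)=\max\{s,\kappa s\},
\end{equation}
which has self-similar solutions with \emph{anomalous} exponents~\cite{Barenblatt-Sivashinskii}. We will use the following result, due to Kamin, Peletier and V\'azquez~\cite{KPV}; see also Armstrong and Trokhimtchouk~\cite[Theorem 1.1 and Section 3]{Armstrong-Trokhimtchouk}. There is a unique $\alpha=\alpha(\kappa)>0$ for which~\eqref{eq:Barenblatt} has a solution $t^{-\alpha}\psi(x/\sqrt t)$ with $0<\psi(y)\le Ce^{-c|y|^2}$. The profile $\psi$ is of class $C^2$, and it is unique once we set $\psi(0)=1$. Likewise, there is a negative solution $-t^{-\alpha^-}\psi^-(x/\sqrt t)$, with $\psi^-\in C^2$ and $0<\psi^-(y)\le Ce^{-c|y|^2}$. The first of these gives a radial solution to the model equation,
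\begin{equation}
\label{eq:anomalous}
\U(x,t)=t^{-\alpha-1}U\Big(\frac x{\sqrt t}\Big),\qquad U=-\Delta\psi,
\end{equation}
with zero mass and zero first moment. We will check that $U$ is positive in a ball $|y|<r_0$ and negative outside, that $\alpha(\kappa)$ is strictly decreasing, and that there is a value $\kappa_N\in(1,\infty)$ such that
\begin{equation}
\label{eq:threshold}
\alpha(\kappa_N)=\frac{N-1}2.
\end{equation}
For this value, \eqref{eq:dipole} and~\eqref{eq:anomalous} decay at the same rate.

\medskip

\noindent\emph{Remarks. } (a) Convergence to the self-similar solutions of~\eqref{eq:Barenblatt} is proved in~\cite{Armstrong-Trokhimtchouk,KPV} for initial data having one sign and a Gaussian bound. When applied to the potential, these hypotheses force all the harmonic moments of $u_0$ to vanish. If $P\ne0$, the potential behaves at infinity like a multiple of $P\cdot x/|x|^N$. It changes sign and is not even integrable.

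\noindent (b) The threshold is given by formula~\eqref{eq:kappaN} below. Its approximate values in low dimensions, which play no role in the proofs, are $\kappa_2\approx8.1$ and $\kappa_3\approx4.5$. Equation~\eqref{eq:threshold} has no solution if $N=1$.

\medskip

To our knowledge, neither the existence of dipoles nor the decay rate of general solutions with zero mass had been determined for this problem. We answer both questions for all $N\ge2$ and all $\kappa>1$. To state the results we write
\[
[w]_t=\sup_{x\in\R^N}e^{|x|/\sqrt t}\,|w(x,t)|.
\]

\begin{teo}
\label{thm:main}
Assume \eqref{eq:Phi}--\eqref{eq:data} and $P\ne0$, and let $u$ be the solution to~\eqref{eq:main}.
\begin{itemize}
\item[(i)] If $\kappa<\kappa_N$, there is a unique dipole $D_P$, and
\begin{equation}
\label{eq:result.dipole}
\lim_{t\to\infty}t^{\frac{N+1}2}\,[u-D_P]_t=0.
\end{equation}
\item[(ii)] If $\kappa=\kappa_N$, there is a constant $c_N>0$, depending only on $N$, such that
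\begin{equation}
\label{eq:result.critical}
\lim_{t\to\infty}t^{\frac{N+1}2}\Big[\frac{u}{\sqrt{\log t}}-c_N|P|\,\U\Big]_t=0.
\end{equation}
\item[(iii)] If $\kappa>\kappa_N$, there is a constant $A>0$, depending on $u_0$ and $\Phi$, such that
\begin{equation}
\label{eq:result.anomalous}
\lim_{t\to\infty}t^{\alpha+1}\,[u-A\,\U]_t=0.
\end{equation}
\end{itemize}
\end{teo}

Thus, the mass of each phase is asymptotic to a positive multiple of
\[
t^{-1/2}\ \text{ if }\kappa<\kappa_N,\qquad t^{-1/2}\sqrt{\log t}\ \text{ if }\kappa=\kappa_N,\qquad t^{-(\alpha+1-\frac N2)}\ \text{ if }\kappa>\kappa_N,
\]
where in the last case $0<\alpha+1-\frac N2<\frac12$. If $\kappa\ge\kappa_N$ there are no dipoles with $P\neq0$, as we see by taking $u_0=F_P$. Moreover, in this range the fast phase ends up enclosing a nearly round core of the slow one, of radius $(r_0+o(1))\sqrt t$, even if the two phases start on opposite sides of a hyperplane. If $\kappa<\kappa_N$, uniqueness implies that $D_P$ is symmetric around the axis spanned by $P$. It is not an odd function of $x$, since otherwise the equation would give $\Delta|D_P|=0$.

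When $P=0$ there is no threshold. An arbitrarily small jump in the diffusivity rules out the quadrupole behavior which is found for the heat equation.

\begin{teo}
\label{thm:quadrupole}
Assume \eqref{eq:Phi}--\eqref{eq:data} and $P=0$. For every $\kappa>1$ the limit~\eqref{eq:result.anomalous} holds with some $A\ge0$. If $\int_{\R^N}Qu_0\neq0$ for some homogeneous harmonic polynomial $Q$ of degree two, then $A>0$.
\end{teo}

The proofs are carried out for the potential. Section~\ref{sect-profile} contains the properties of $\psi$. In Section~\ref{sect-potential} we use the convexity of $G$ to build a barrier which controls the distance between any two approximate solutions to~\eqref{eq:Barenblatt}. This is enough to treat the case $\kappa<\kappa_N$, in Section~\ref{sect-dipole}. The limit~\eqref{eq:result.anomalous} is obtained in Section~\ref{sect-anomalous} from a monotone quantity, and the main point there is that $A$ does not vanish. In Section~\ref{sect-critical} we trap the solution of the critical problem between barriers whose leading term is $\psi$, with a slowly moving center and a slowly growing amplitude.

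Barriers consisting of a shifted self-similar profile times a factor that solves an ordinary differential equation were used for the porous medium equation on the half-line in~\cite{CQW}. The passage to the potential appears in~\cite{BHV}, where it leads to an anomalous behavior for one-dimensional porous medium flows whose mass and first moment both vanish. Our arguments need the concavity of $\Phi_0$, and they do not cover the signed porous medium equation.

\section{The anomalous profile}
\label{sect-profile}

In this section we describe the profile $\psi$ and locate the threshold. We write $r=|y|$, $\jy=(1+|y|^2)^{1/2}$, and
\[
\Lambda g=\tfrac12\,y\cdot\nabla g+\alpha g,\qquad \|g\|_\mu=\sup_{\R^N}\jy^\mu|g(y)|.
\]
The profiles $\psi$ and $\psi^-$ satisfy
\begin{equation}
\label{eq:profile}
G(\Delta\psi)+\Lambda\psi=0,\qquad G^-(\Delta\psi^-)+\Lambda\psi^-+(\alpha^--\alpha)\psi^-=0,
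\end{equation}
where $G^-(s)=-G(-s)=\min\{s,\kappa s\}$. By interior estimates, their gradients and Laplacians also have Gaussian bounds. By uniqueness, $\psi$ is radial. We set $W=\Lambda\psi=\Phi_0(U)$.

\begin{lema}
\label{lem:profile}
We have $\frac{N-2}2<\alpha<\frac N2<\alpha^-$. There is $r_0>0$ such that $U>0$ for $r<r_0$, $U<0$ for $r>r_0$, and $W'(r_0)<0$. Moreover, if
\begin{equation}
\label{eq:a.rho}
a(r)=\begin{cases}1,&r<r_0,\\ \kappa,&r\ge r_0,\end{cases}\qquad
\varrho(r)=\exp\Big(-\int_0^r\frac{s\,ds}{2a(s)}\Big),
\end{equation}
then, for some $C>0$,
\begin{equation}
\label{eq:tail}
\psi(r)\sim Cr^{2\alpha-N}\varrho(r),\qquad \psi'(r)\sim-\frac r{2\kappa}\psi(r)\qquad\text{as }r\to\infty.
\end{equation}
\end{lema}

\begin{proof}
Integrating~\eqref{eq:profile} we get
\[
\Big(\frac N2-\alpha\Big)\int\psi=(\kappa-1)\int(\Delta\psi)_+>0,\qquad
\Big(\alpha^--\frac N2\Big)\int\psi^-=(\kappa-1)\int(\Delta\psi^-)_->0.
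\]
Let $p=-r\psi'/\psi$. Then $W=(\alpha-p/2)\psi$, $p(0)=0$, and
\begin{equation}
\label{eq:Riccati}
rp'=p^2-(N-2)p+r^2\,\Phi_0^{-1}(\alpha-p/2).
\end{equation}
Since $\psi$ decays faster than any power, $p$ reaches the level $2\alpha$. Let $r_0$ be the first point where this happens. At any point where $p=2\alpha$ we have $rp'=2\alpha(2\alpha-N+2)$. Hence $2\alpha\ge N-2$. Equality is impossible, since the constant $2\alpha$ would then solve~\eqref{eq:Riccati}, contradicting uniqueness for this equation. Therefore $p'>0$ whenever $p=2\alpha$, so that $r_0$ is the only such point and $W'(r_0)<0$.

For $r>r_0$ we write $\psi=e^{-s}K(s)$, $s=r^2/(4\kappa)$. Then $K$ solves Kummer's equation $sK''+(\frac N2-s)K'-(\frac N2-\alpha)K=0$. Its solutions grow like $e^ss^{-\alpha}$, except for the multiples of Tricomi's function, for which $K\sim Cs^{\alpha-N/2}$ and $K'/K\to0$. The Gaussian bound selects the latter, and~\eqref{eq:tail} follows.
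\end{proof}

Note that $\psi$ is smooth up to the sphere $r=r_0$ from either side, and that $U$ is Lipschitz. We now freeze the diffusivity at the value that it takes on $\psi$, and define
\begin{equation}
\label{eq:L.E}
L=a\Delta+\Lambda,\qquad E(y,s)=G(s)-a(|y|)s=
\begin{cases}(\kappa-1)s_+,&|y|<r_0,\\(\kappa-1)s_-,&|y|\ge r_0.\end{cases}
\end{equation}
Thus $L\psi=0$ and $E\ge0$. Since $Lg=a\varrho\operatorname{div}(\varrho^{-1}\nabla g)+\alpha g$, the weight
\[
\zeta=\frac\psi{a\varrho},\qquad 0<\zeta\le C\jy^{2\alpha-N},
\]
solves the adjoint equation. We say that a function $g(y,\tau)$ is \emph{admissible} on $[T,T']$ if it is bounded and continuous on $\R^N\times[T,T']$, and $g_\tau$, $\nabla g$ and $D^2g$ belong to $L^{N+1}_{\rm loc}(\R^N\times(T,T'])$.

\begin{lema}
\label{lem:adjoint}
Let $g$ be admissible on $[T,T']$, with $\|g(\tau)\|_\mu$ bounded for some $\mu>2\alpha$. If $g_\tau-Lg=h_1-h_2$, with $\zeta h_1$ integrable and $h_2\ge0$, then
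\[
\int\zeta g(T')-\int\zeta g(T)=\int_T^{T'}\!\!\int\zeta(h_1-h_2).
\]
In particular, $\int\zeta Lg=0$ if $g$ does not depend on $\tau$.
\end{lema}

\begin{proof}
We have $\zeta Lg=\operatorname{div}\big(\varrho^{-1}(\psi\nabla g-g\nabla\psi)\big)$. Let $\chi_R(y)=\chi(y/R)$, where $\chi$ is a smooth, radially nonincreasing cutoff function. By~\eqref{eq:tail},
\[
\int\chi_R\,\zeta Lg=\int g\,\Big(\operatorname{div}(\varrho^{-1}\psi\nabla\chi_R)+\varrho^{-1}\nabla\psi\cdot\nabla\chi_R\Big)=O(R^{2\alpha-\mu}).
\]
It only remains to integrate in $\tau$ and let $R\to\infty$.
\end{proof}

With this weight we can compare the exponents for different values of $\kappa$.

\begin{prop}
\label{prop:threshold}
The function $\alpha(\kappa)$ is strictly decreasing, and there is $\kappa_N\in(1,\infty)$ such that~\eqref{eq:threshold} holds.
\end{prop}

\begin{proof}
Let $\tilde\kappa>\kappa$, and denote with a tilde the corresponding objects. Lemma~\ref{lem:adjoint}, applied to $\tilde\psi$, gives
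\[
(\alpha-\tilde\alpha)\int\zeta\tilde\psi=\int\zeta\big(\tilde G(\Delta\tilde\psi)-a\Delta\tilde\psi\big).
\]
The last integrand is nonnegative, and positive where $\Delta\tilde\psi>0$. Hence $\tilde\alpha<\alpha$.

Consider now the radial functions
\[
\psi_1=e^{\Delta}\big(|\cdot|^{1-N}\big),\qquad \psi_2(r)=\int_0^1s^{-N/2}(1-s)^{-1/2}e^{-r^2/(4s)}\,ds.
\]
They are the values at $t=1$ of two self-similar solutions to the heat equation, the second one with a point source of strength proportional to $t^{-1/2}$. Both solve $\Delta\psi_i+\frac r2\psi_i'+\frac{N-1}2\psi_i=0$ for $r>0$. Hence $p_i=-r\psi_i'/\psi_i$ satisfies
\[
rp_i'=p_i^2-(N-2)p_i+\tfrac12r^2(N-1-p_i),
\]
and $p_i'>0$ wherever $p_i=N-1$. We have $p_1(0)=0$ and $p_1(\infty)=N-1$. Besides, $\Delta\psi_1\sim(N-1)r^{-N-1}$ at infinity, so that $p_1>N-1$ for large $r$. As for $p_2$, it satisfies $p_2(0^+)=N-2$ and $p_2\ge r^2/2$. Therefore each $p_i$ takes the value $N-1$ at exactly one point $r_i$. Since $p_2>p_1$ for large $r$, the same is true for all $r>0$, and $r_2<r_1$. We define
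\begin{equation}
\label{eq:kappaN}
\kappa_N=(r_1/r_2)^2.
\end{equation}
The function which equals $\psi_1(r)/\psi_1(r_1)$ for $r\le r_1$ and $\psi_2(r/\sqrt{\kappa_N})/\psi_2(r_2)$ for $r\ge r_1$ is positive, of class $C^2$, and has a Gaussian bound. Its Laplacian is negative for $r<r_1$ and positive for $r>r_1$. Thus, it solves the first equation in~\eqref{eq:profile} with $\kappa=\kappa_N$ and $\alpha=(N-1)/2$. The uniqueness of the exponent yields~\eqref{eq:threshold}.
\end{proof}

\section{Control through the potential}
\label{sect-potential}

Our next task is to reduce the problem to estimates for the potential, and to provide the comparison tool from which these will be obtained. The change $u(x/\delta,t/\delta^2)$ preserves both the equation and the form of our statements, so we assume that $\delta=1$ in~\eqref{eq:data}. We introduce the variables
\[
y=\frac x{\sqrt t},\quad\tau=\log t,\qquad v(y,\tau)=t^{\alpha+1}u(x,t),\qquad f(\cdot,\tau)=\Gamma*v(\cdot,\tau),
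\]
and the notation
\[
\|v\|_*=\sup_{\R^N}e^{|y|}|v(y)|,\qquad n(\tau)=\|v(\tau)\|_*,\qquad \Res[g]=g_\tau-G(\Delta g)-\Lambda g.
\]
A Taylor expansion of $\Gamma$ shows that, for $j=1,2$,
\begin{equation}
\label{eq:potential}
\|\Gamma*v\|_{N-2+j}\le C\|v\|_*\quad\text{if all the moments of $v$ of order less than $j$ vanish.}
\end{equation}

\begin{lema}
\label{lem:basic}
The function $n$ is locally bounded on $[0,\infty)$, and $f$ is admissible on compact subintervals of $[0,\infty)$. There are $\beta\in(0,1)$ and $C>0$ such that, with $\sigma=N\gamma/2$,
\begin{align}
\label{eq:residual}
&|\Res[f](y,\tau)|\le Ce^{-\sigma\tau}n(\tau)e^{-|y|},&&\tau>0,\\
\label{eq:compactness}
&\sup_{\R^N}e^{\sqrt2|y|}|v(y,\tau)|+\|v(\tau)\|_{C^\beta(\R^N)}\le Cn(\tau-\log2),&&\tau\ge\log2,\\
\label{eq:n.from.f}
&\sup_{T\le s\le\tau}n(s)\le Cn(T)+C\sup_{T\le s\le\tau}\|f(s)\|_{L^\infty},&&\tau\ge T\ge0.
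\end{align}
\end{lema}

\begin{proof}
Since $|u|\le\|u_0\|_{L^\infty}$, the function $u$ solves the uniformly parabolic linear equation $u_t=\operatorname{div}(\Phi'(u)\nabla u)$. By~\cite{Aronson}, the fundamental solution of this equation is bounded by $C(t-s)^{-N/2}\exp\big(-|x-x'|^2/(C(t-s))\big)$. This gives $|u|\le Ct^{-N/2}$, $n(0)<\infty$, and
\[
|u(x,t)|\le Ce^{-|x|/\sqrt s}\,[u]_s,\qquad 1\le s\le t\le2s.
\]
Hence $n(T+s)\le Cn(T)$ for $0\le s\le\log 2$, and the first term in~\eqref{eq:compactness} is bounded as claimed. The bound for the second one is Nash's H\"older estimate~\cite{Nash}.

The potential $\varphi=\Gamma*u$ satisfies $-\Delta\varphi=u$ and $\varphi_t=-\Phi(u)$, so that it is of class $C^{2,1}$ for $t>0$. Moreover, $\Res[f]=t^{\alpha+1}(\Phi_0-\Phi)(u)$ is bounded in absolute value by $C|u|^\gamma|v|$, which gives~\eqref{eq:residual}.

Comparing $v=-\Delta f$ with its mollification at scale $\ep$, and treating separately the regions $|y|\ge R$ and $|y|\le R$, we deduce from~\eqref{eq:compactness} that
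\[
n(\tau)\le C\big(e^{-(\sqrt2-1)R}+e^R\ep^\beta\big)n(\tau-\log2)+Ce^R\ep^{-2}\|f(\tau)\|_{L^\infty}.
\]
We take $R$ large, and then $\ep$ small, so that the coefficient of $n(\tau-\log2)$ is at most $1/2$, and~\eqref{eq:n.from.f} follows.
\end{proof}

Thanks to these bounds, it will suffice to find the behavior of $f$.

\begin{lema}
\label{lem:transfer}
Let $k(\tau)$ be positive and nondecreasing for large $\tau$. If $f(\tau)/k(\tau)\to g$ uniformly as $\tau\to\infty$, then $\|v(\tau)/k(\tau)+\Delta g\|_*\to0$.
\end{lema}

\begin{proof}
By~\eqref{eq:n.from.f}, $n\le Ck$ for large times. Then~\eqref{eq:compactness} shows that $v(\tau)/k(\tau)$ is relatively compact for the norm $\|\cdot\|_*$. Its only possible limit is $-\Delta g$.
\end{proof}

We now construct the barrier. It relies on the fact that $G$ is positively homogeneous and subadditive, which implies that
\begin{equation}
\label{eq:superadditive}
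\Res[g_1+g_2]\ge\Res[g_1]+\Res[g_2].
\end{equation}

\begin{prop}
\label{prop:barrier}
Let $\mu>2\alpha$, and let $g_1$ and $g_2$ be admissible on $[T,T']$. Assume that
\[
(g_1-g_2)(y,T)\le\theta_0\jy^{-\mu},\qquad \Res[g_1]-\Res[g_2]\le\theta(\tau)\jy^{-\mu}\quad\text{a.e.},
\]
with $\theta_0\ge0$ and $\theta\ge0$ bounded. Then, for a constant $C$ depending only on $N$, $\kappa$ and $\mu$,
\[
(g_1-g_2)(y,\tau)\le C\Big(\theta_0+\int_T^\tau\theta(s)\,ds\Big)\jy^{-\mu},\qquad T\le\tau\le T'.
\]
\end{prop}

\begin{proof}
Let $z=\jy^{-\mu}$. As $|y|\to\infty$ we have $\Delta z/z\to0$ and $\Lambda z/z\to\alpha-\mu/2<0$. Since $\psi>0$, there are constants $c_1,c_2>0$ such that
\begin{equation}
\label{eq:z}
G(\Delta z)+\Lambda z\le-c_1z+c_2\psi\quad\text{in }\R^N.
\end{equation}
We take $B=b_1(\tau)z+b_2(\tau)\psi$, where
\[
b_1'=-c_1b_1+\theta,\quad b_1(T)=\theta_0,\qquad b_2'=c_2b_1,\quad b_2(T)=0.
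\]
Both factors are nonnegative, and $b_1+(c_1/c_2)b_2=\theta_0+\int_T^\tau\theta$. By~\eqref{eq:profile}, \eqref{eq:superadditive} and~\eqref{eq:z}, $\Res[B]\ge\theta z$.

Let $d=g_1-g_2-B$. Then $d(T)\le0$, and $\Res[d]\le\Res[g_1]-\Res[g_2]-\Res[B]\le0$. In the original variables, $t^{-\alpha}d$ is therefore a bounded strong subsolution to a linear equation $w_t=b(x,t)\Delta w$, with $b$ measurable and $1\le b\le\kappa$. We subtract from it $\ep(|x|^2+2N\kappa t)$, apply the maximum principle for $W^{2,1}_{N+1}$ subsolutions~\cite[Chapter VII]{Lieberman} in large cylinders, and let $\ep\to0$. This gives $d\le0$. The result follows, since $\psi\le Cz$.
\end{proof}

\section{The dipole regime}
\label{sect-dipole}

Here we prove Theorem~\ref{thm:main}(i). Let
\[
\omega=\alpha-\frac{N-1}2,
\]
which is positive if $\kappa<\kappa_N$. The first moment of $v(\tau)$ is $e^{\omega\tau}P$, so we expect $f$ to be of size $e^{\omega\tau}$. On the other hand, Proposition~\ref{prop:barrier} applies with $\mu=N$, and shows that two solutions with the same first moment differ by much less. We begin with an upper bound, which will also be needed in the critical case.

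\begin{lema}
\label{lem:growth}
If $\kappa<\kappa_N$, then $n(\tau)\le Ce^{\omega\tau}$. If $\kappa=\kappa_N$, then $n(\tau)\le C(1+\tau)$.
\end{lema}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N)$ be radial, with unit integral, and let $g_0=\Gamma*(-P\cdot\nabla\chi)$. Outside a ball, $g_0$ is harmonic and homogeneous of degree $1-N$, so that $\Lambda g_0=\omega g_0$ there. Hence $\Res[e^{\omega\tau}g_0]$ is $e^{\omega\tau}$ times a bounded function of $y$ with compact support. Besides, $\|f(0)-g_0\|_N<\infty$ by~\eqref{eq:potential}. We apply Proposition~\ref{prop:barrier} to $f$ and $e^{\omega\tau}g_0$, in both orders. Using~\eqref{eq:residual} and~\eqref{eq:n.from.f} we obtain
\[
n(\tau)\le C+C\int_0^\tau e^{\omega s}\,ds+C\int_0^\tau e^{-\sigma s}n(s)\,ds,
\]
and we conclude by Gronwall's lemma.
\end{proof}

The dipole is now obtained by comparing the solution with its own rescalings.

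\begin{prop}
If $\kappa<\kappa_N$, there is a unique dipole $D_P$, and~\eqref{eq:result.dipole} holds.
\end{prop}

\begin{proof}
For $h\in[0,1]$, let $f^h(\tau)=e^{-\omega h}f(\tau+h)$. The functions $-\Delta f^h(0)$ and $-\Delta f(0)$ have zero mass and the same first moment. Thus $\|f^h(0)-f(0)\|_N\le C$. By~\eqref{eq:residual} and Lemma~\ref{lem:growth}, both $|\Res[f]|$ and $|\Res[f^h]|$ are bounded by $Ce^{(\omega-\sigma)\tau}\jy^{-N}$. Proposition~\ref{prop:barrier} then gives
\[
\big\|e^{-\omega(\tau+h)}f(\tau+h)-e^{-\omega\tau}f(\tau)\big\|_N\le C(1+\tau)e^{-\min\{\omega,\sigma\}\tau},\qquad h\in[0,1].
\]
Hence $e^{-\omega\tau}f(\tau)$ converges uniformly. By Lemma~\ref{lem:transfer}, $e^{-\omega\tau}v(\tau)$ converges in the norm $\|\cdot\|_*$ to a continuous function $F_P$, which has zero mass and first moment $P$. This is~\eqref{eq:result.dipole}, with $D_P$ defined by~\eqref{eq:dipole}.

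The functions $R^{N+1}u(Rx,R^2t)$ converge to $D_P$ as $R\to\infty$, locally uniformly for $t>0$. They solve the filtration equation with nonlinearity $R^{N+1}\Phi(R^{-N-1}s)$, which tends locally uniformly to $\Phi_0(s)$. Therefore $D_P$ is a dipole.

Finally, let $F$ and $\tilde F$ be the profiles of two dipoles with the same first moment. The operator $\Res$ vanishes on $e^{\omega\tau}\Gamma*F$ and on $e^{\omega\tau}\Gamma*\tilde F$. By~\eqref{eq:potential} and Proposition~\ref{prop:barrier}, $e^{\omega\tau}\|\Gamma*(F-\tilde F)\|_N$ is bounded for $\tau\ge0$. Since $\omega>0$, $F=\tilde F$.
\end{proof}

\section{The anomalous regime}
\label{sect-anomalous}

We prove Theorems~\ref{thm:main}(iii) and~\ref{thm:quadrupole} together. We set $j=1$ in the first case and $j=2$ in the second one. In both cases
\[
\nu:=N-2+j>2\alpha,
\]
and $v(\tau)$ belongs to the space $X$ of continuous functions with finite norm $\|\cdot\|_*$ whose moments of order less than $j$ vanish. The amplitude of the radial profile will be measured by
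\[
I(g)=\int\zeta g\Big/\int\zeta\psi,\qquad |I(g)|\le C\|g\|_\nu.
\]

\begin{lema}
\label{lem:convergence}
There is a constant $C$ such that
\begin{equation}
\label{eq:bounded}
n(\tau)+\|f(\tau)\|_\nu\le Cn(T)\quad\text{for all }\tau\ge T\ge0.
\end{equation}
Moreover, $A=\lim_{\tau\to\infty}I(f(\tau))$ exists, $A\ge0$, and $\|v(\tau)-AU\|_*\to0$.
\end{lema}

\begin{proof}
We compare $f$ with $0$ by means of Proposition~\ref{prop:barrier}, with $\mu=\nu$. Using \eqref{eq:potential}, \eqref{eq:residual} and~\eqref{eq:n.from.f} we get
\[
n(\tau)+\|f(\tau)\|_\nu\le Cn(T)+C\int_T^\tau e^{-\sigma s}n(s)\,ds,
\]
and~\eqref{eq:bounded} follows from Gronwall's lemma. In particular, $\zeta\Res[f]$ is integrable in $\R^N\times\R_+$. We now write the equation as
\begin{equation}
\label{eq:f.linear}
f_\tau-Lf=E(y,\Delta f)+\Res[f].
\end{equation}
Since $E\ge0$ and $I(f)$ is bounded, Lemma~\ref{lem:adjoint} shows that $\zeta E(y,\Delta f)$ is also integrable in $\R^N\times\R_+$, and that $I(f(\tau))$ has a limit $A$.

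To identify the limit of $f$ we use a relative entropy argument, as in~\cite{MMP}. Let $q=f/\psi$ and $H(q)=\sqrt{1+q^2}$. Since $L\psi=0$,
\[
(\partial_\tau-L)\big(\psi H(q)\big)=H'(q)\big(E(y,\Delta f)+\Res[f]\big)-a\psi H''(q)|\nabla q|^2.
\]
We have $|H'|\le1$, and $\|\psi H(q)\|_\nu$ is bounded. Hence, by Lemma~\ref{lem:adjoint}, $\zeta a\psi H''(q)|\nabla q|^2$ is integrable in $\R^N\times\R_+$. As $q$ is bounded in $B_R\times\R_+$,
\[
\int_0^\infty\!\!\int_{B_R}|\nabla q|^2<\infty\quad\text{for every }R>0.
\]
By~\eqref{eq:bounded} and the equation, $f$ is Lipschitz in $B_R\times\R_+$. Thus, any sequence $\tau_k\to\infty$ has a subsequence along which $f(y,\tau_k+s)$ converges locally uniformly in $\R^N\times[0,1]$, and the limit has the form $m(s)\psi(y)$. The bound for $\|f\|_\nu$ makes the convergence uniform, and allows us to pass to the limit in $I$. This gives $m\equiv A$. Therefore $f(\tau)\to A\psi$ uniformly, and $\|v(\tau)-AU\|_*\to0$ by Lemma~\ref{lem:transfer}.

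Finally, $\int\zeta E(y,\Delta f(\tau))$ is integrable in time and converges to $\int\zeta E(y,A\Delta\psi)$. This number has to be zero, which by~\eqref{eq:L.E} excludes $A<0$.
\end{proof}

We have proved~\eqref{eq:result.anomalous}, and we turn to the positivity of $A$. Given $v_0\in X$, consider the solution to the model equation which equals $v_0$ at $t=1$. The above arguments apply to it, with $\Res[f]=0$. We denote by $\ell(v_0)$ the corresponding limit $A$. The functional $\ell$ is positively homogeneous.

\begin{lema}
\label{lem:ell}
The functional $\ell$ is Lipschitz continuous on $X$, and the limit $A$ for the solution to~\eqref{eq:main} satisfies
\begin{equation}
\label{eq:A.ell}
|A-\ell(v(T))|\le Ce^{-\sigma T}n(T),\qquad T\ge0.
\end{equation}
If $v_0\in X$, $v_0\not\equiv0$, and $I(\Gamma*v_0)\ge0$, then $\ell(v_0)>0$.
\end{lema}

\begin{proof}
The Lipschitz continuity follows from~\eqref{eq:potential} and Proposition~\ref{prop:barrier}. To get~\eqref{eq:A.ell} we apply the same proposition to $f$ and to the solution of $\Res[g]=0$ which coincides with $f$ at time $T$, and use~\eqref{eq:residual} and~\eqref{eq:bounded}.

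Suppose that $v_0\not\equiv0$, $I(\Gamma*v_0)\ge0$ and $\ell(v_0)=0$, and let now $v$ and $f$ correspond to the solution of the model equation starting at $v_0$. By~\eqref{eq:f.linear} and Lemma~\ref{lem:adjoint}, $I(f(\tau))$ is nondecreasing. It must then vanish identically, and so must $E(y,\Delta f)$. By~\eqref{eq:L.E}, $v(\tau)\ge0$ for $|y|<r_0$ and $v(\tau)\le0$ for $|y|>r_0$. Letting $\tau\to0$, the same holds for $v_0$. Since $v_0$ has zero mass, $\int_{B_r}v_0$ is nonnegative for all $r$, and positive for $r=r_0$. Consequently, the spherical mean of $\Gamma*v_0$ is nonincreasing and nonconstant. It also tends to zero at infinity. Hence $I(\Gamma*v_0)>0$, a contradiction.
\end{proof}

The quantity $I(f)$ may well be negative at the beginning. However, the negative part of the spherical mean of $f$ is governed by the exponent $\alpha^->N/2$, and disappears faster than a solution with a nontrivial moment can decay. This is the content of the next lemma.

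\begin{lema}
\label{lem:means}
Assume that $\int Qu_0\ne0$ for some homogeneous harmonic polynomial $Q$ of degree $j$. There is a sequence $\tau_k\to\infty$ such that $n(\tau_k)>0$,
\[
n(\tau_k-\log2)\le Cn(\tau_k),\qquad \liminf_{k\to\infty}\frac{I(f(\tau_k))}{n(\tau_k)}\ge0.
\]
\end{lema}

\begin{proof}
Let $\omega_0=\nu/2-\alpha>0$. Since $\int Qu_0=e^{\omega_0\tau}\int Qv(\tau)$, the function $e^{\omega_0\tau}n(\tau)$ is bounded from below by a positive constant. We can therefore find $\tau_k\to\infty$ such that
\begin{equation}
\label{eq:record}
e^{\omega_0\tau}n(\tau)\le Cm_k\quad\text{for }0\le\tau\le\tau_k,\qquad m_k:=e^{\omega_0\tau_k}n(\tau_k)\ge c>0.
\end{equation}
Indeed, if this function is bounded any sequence will do. Otherwise we take for $\tau_k$ a point where it exceeds half of its supremum over $[0,k]$. The first inequality in the statement follows from~\eqref{eq:record}.

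Let $\bar f$ be the spherical mean of $f$. By Jensen's inequality, \eqref{eq:residual} and~\eqref{eq:record},
\[
\Res[\bar f]\ge-Cm_ke^{-(\omega_0+\sigma)\tau}e^{-|y|},\qquad 0<\tau\le\tau_k.
\]
Moreover, $\bar f(0)$ decays exponentially, because $\int_{B_r}v(0)=-\int_{\R^N\setminus B_r}v(0)$.

Since $\alpha^->N/2\ge\nu/2$, we may choose $\omega_1$ with $\omega_0<\omega_1<\min\{\omega_0+\sigma,\alpha^--\alpha\}$. Let $\mu>2(\alpha+\omega_1)$ and $z=\jy^{-\mu}$. As in~\eqref{eq:z}, $G(\Delta z)+\Lambda z+\omega_1z\le-c_1z+c_2\psi^-$ for some $c_1,c_2>0$. We fix $\ep=(\alpha^--\alpha-\omega_1)/c_2$ and set
\[
B=Km_ke^{-\omega_1\tau}(\psi^-+\ep z).
\]
Using~\eqref{eq:profile} and the inequality $G^-(s+s')\le G^-(s)+G(s')$, we find that
\[
\Res[-B]=\omega_1B+G^-(\Delta B)+\Lambda B\le-Km_kc_1\ep\,e^{-\omega_1\tau}z.
\]
If $K$ is large, independently of $k$, then $\Res[-B]\le\Res[\bar f]$ for $\tau\le\tau_k$, and $-B(0)\le\bar f(0)$. Proposition~\ref{prop:barrier}, with $\theta_0=0$ and $\theta=0$, gives $\bar f(\tau_k)\ge-B(\tau_k)$. Since $\zeta$ is radial,
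\[
I(f(\tau_k))=I(\bar f(\tau_k))\ge-Cm_ke^{-\omega_1\tau_k}=-Ce^{-(\omega_1-\omega_0)\tau_k}n(\tau_k).\qedhere
\]
\end{proof}

The two theorems follow from Lemma~\ref{lem:convergence} and the next result.

\begin{prop}
If $\int Qu_0\ne0$ for some homogeneous harmonic polynomial $Q$ of degree $j$, then $A>0$.
\end{prop}

\begin{proof}
Let $\tau_k$ be as in Lemma~\ref{lem:means}, and $v_k=v(\tau_k)/n(\tau_k)$. By~\eqref{eq:compactness}, a subsequence converges in $X$ to a function $v_\infty$. We have $\|v_\infty\|_*=1$ and, by~\eqref{eq:potential}, $I(\Gamma*v_\infty)\ge0$. Lemma~\ref{lem:ell} yields, along this subsequence,
\[
\frac A{n(\tau_k)}=\ell(v_k)+O(e^{-\sigma\tau_k})\to\ell(v_\infty)>0.\qedhere
\]
\end{proof}

\section{The critical regime}
\label{sect-critical}

It remains to prove Theorem~\ref{thm:main}(ii). From now on $\alpha=(N-1)/2$, $z=\jy^{-N}$, and, after a rotation, $P=|P|e_1$. We will compare $f$ with the function
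\begin{equation}
\label{eq:V}
V(y,\tau)=Z\big(y-\xi(\tau),\tau\big),\qquad Z=k(\tau)\psi+g_1+\frac{g_2}{k(\tau)},\qquad\xi(\tau)=\frac\eta{k(\tau)}e_1,
\end{equation}
where
\begin{equation}
\label{eq:k}
k(\tau)=\sqrt{2\lambda\tau},\quad\text{so that}\quad k'=\lambda/k.
\end{equation}
The term $g_1$ carries the first moment. The constant $\eta$ is chosen so that this term does not displace the interface $r=r_0$, and $\lambda$ is determined by the solvability of the equation for $g_2$.

\begin{lema}
\label{lem:correctors}
There are constants $\eta,\lambda>0$, with $\lambda/|P|^2$ depending only on $N$, and functions $g_1,g_2$, belonging to $W^{2,p}_{\rm loc}(\R^N)$ for all $p<\infty$, such that
\begin{equation}
\label{eq:correctors}
Lg_1=-\frac\eta2\partial_1\psi,\qquad Lg_2=\lambda\psi-\frac\eta2\partial_1g_1,\qquad |\Delta g_1|\le C_0\jy|U|.
\end{equation}
The functions $\nabla g_1$, $g_2$ and $\nabla g_2$ are bounded by $Cz$, and $\Delta g_1$ and $\Delta g_2$ have Gaussian bounds. Moreover, $\|f(\tau)-g_1\|_N<\infty$ for every $\tau\ge0$.
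\end{lema}

\begin{proof}
Let $b=|P|/(2\int_{\R^N}\varrho)$, with $\varrho$ as in~\eqref{eq:a.rho}, and
\[
g_*=-2b\,\partial_1(\Gamma*\varrho)=2b\,\frac{y_1}{r^N}\int_0^r\varrho(s)s^{N-1}\,ds.
\]
A direct computation gives $-a\Delta g_*=\Lambda g_*=by_1\varrho$, so that $Lg_*=0$. The function $-\Delta g_*=-2b\,\partial_1\varrho$ has zero mass and first moment $P$. Hence $\|f(\tau)-g_*\|_N<\infty$, by~\eqref{eq:potential}.

Since $U$ is Lipschitz, $\partial_1\psi\in W^{2,p}_{\rm loc}$, and $a\nabla U=\nabla W$ almost everywhere. Differentiating $L\psi=0$ on each side of the sphere $r=r_0$ we get $L\partial_1\psi=-\frac12\partial_1\psi$. We define
\[
g_1=g_*+\eta\,\partial_1\psi,\qquad \eta=-\frac{b\,r_0\varrho(r_0)}{W'(r_0)}>0.
\]
Then the first equation in~\eqref{eq:correctors} holds, and
\[
-a\Delta g_1=\frac{y_1}r\big(br\varrho(r)+\eta W'(r)\big)
\]
vanishes at $r=r_0$. Therefore $\Delta g_1$ is Lipschitz, and $g_1\in W^{3,p}_{\rm loc}$. By~\eqref{eq:tail} and~\eqref{eq:profile}, for large $r$ we have $|U|\ge cr\varrho$ and $|W'|\le Cr^2\varrho$. As $W$ has a simple zero at $r_0$, the inequality in~\eqref{eq:correctors} follows. Differentiating the equation for $g_1$ we obtain
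\[
L\partial_1g_1=-\frac12\partial_1g_1-\frac\eta2\partial_{11}\psi.
\]
Hence $g_2=\eta\,\partial_1g_1+g_3$ solves the second equation in~\eqref{eq:correctors} provided that
\begin{equation}
\label{eq:g3}
Lg_3=\lambda\psi+\frac{\eta^2}2\partial_{11}\psi.
\end{equation}

The operator $L$ is self-adjoint in $L^2\big(\R^N,(a\varrho)^{-1}dy\big)$, with form domain $H^1(\R^N,\varrho^{-1}dy)$. These weights are comparable to $e^{|y|^2/(4\kappa)}$, so the resolvent is compact~\cite{Escobedo-Kavian}. The kernel is spanned by $\psi$, since this eigenfunction is positive. The right-hand side of~\eqref{eq:g3} belongs to the weighted space, by~\eqref{eq:tail}. Thus, \eqref{eq:g3} has a solution if and only if the integral of its right-hand side against $\zeta$ vanishes, that is,
\begin{equation}
\label{eq:lambda}
\lambda=\frac{\eta^2}{2N}\,\frac{\int\zeta U}{\int\zeta\psi}.
\end{equation}
Interior estimates in balls of radius $\jy^{-1}$ turn the weighted $L^2$ bound into Gaussian bounds for $g_3$, $\nabla g_3$ and $\Delta g_3$. The remaining bounds in the statement follow from the explicit form of $g_1$.

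Let us check that $\lambda>0$. Taking the Laplacian of $W=\Lambda\psi$ we get $-\Delta W=\Lambda U+U$. After multiplying by $a$, this becomes $LW=-W$. Hence $\int\zeta W=0$, by Lemma~\ref{lem:adjoint}, and
\[
\int\zeta U=\int\zeta(U-W)=(\kappa-1)\int_{|y|>r_0}\zeta|U|>0.
\]
Finally, $\eta/|P|$ depends only on $N$, and so does $\lambda/|P|^2$.
\end{proof}

With these choices $V$ is almost a solution, except in a thin layer around the interface. We denote $S_\ep=\{y:||y|-r_0|\le\ep\}$.

\begin{lema}
\label{lem:V}
There is a constant $C_1$ such that for every $\ep\in(0,1)$ there is a time $T_\ep$ for which the function $V$ given by \eqref{eq:V}--\eqref{eq:k} satisfies
\[
-\frac{C_1}k\big(\ep z+\mathbf 1_{S_{2\ep}}\big)\le\Res[V]\le\frac{C_1}{k^2}\,z,\qquad\tau\ge T_\ep.
\]
\end{lema}

\begin{proof}
At the point $y+\xi$ we have
\[
\Res[V]=Z_\tau-LZ-\Big(\xi'+\frac\xi2\Big)\cdot\nabla Z-E(y,\Delta Z),
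\]
with the right-hand side evaluated at $y$. Using~\eqref{eq:k} and Lemma~\ref{lem:correctors},
\[
\begin{gathered}
Z_\tau=\frac\lambda k\psi+O(k^{-3}z),\qquad LZ=-\frac\eta2\partial_1\psi+\frac\lambda k\psi-\frac\eta{2k}\partial_1g_1,\\
\Big(\xi'+\frac\xi2\Big)\cdot\nabla Z=\frac\eta2\partial_1\psi+\frac\eta{2k}\partial_1g_1+O(k^{-2}z).
\end{gathered}
\]
Therefore $\Res[V](y+\xi,\tau)=-E(y,\Delta Z)+O(k^{-2}z)$. For large times $|\xi|\le\ep$, so that $z(y+\xi)$ and $z(y)$ are comparable. Since $E\ge0$, the upper bound follows. For the lower one it is enough to show that
\begin{equation}
\label{eq:E.bound}
E(y,\Delta Z)\le\frac Ck\big(\ep z+\mathbf 1_{S_\ep}\big)\quad\text{if $k$ is large.}
\end{equation}

If $\jy\ge k/(2C_0)$, then $E(y,\Delta Z)\le\kappa|\Delta Z|\le Cke^{-c|y|^2}\le Ck^{-2}z$. If $\jy\le k/(2C_0)$, the inequality in~\eqref{eq:correctors} shows that $k\Delta\psi+\Delta g_1$ has the sign of $\Delta\psi$, and absolute value at least $k|U|/2$. Hence, by~\eqref{eq:L.E},
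\[
E(y,\Delta Z)\le\frac{\kappa-1}k\Big(|\Delta g_2|-\frac{k^2}2|U|\Big)_+.
\]
The function $\Delta g_2$ is bounded, and $|\Delta g_2|\le\ep z$ outside a ball $B_R$, with $R$ depending on $\ep$. In $B_R\setminus S_\ep$ the function $|U|$ is bounded away from zero, so the right-hand side vanishes there for large $k$. This proves~\eqref{eq:E.bound}.
\end{proof}

The function $V$ controls $f$ from below as it stands. For the control from above we add to it a small function which is strongly concave across the layer.

\begin{prop}
If $\kappa=\kappa_N$ and $P\neq0$, then~\eqref{eq:result.critical} holds with $c_N=\sqrt{2\lambda}/|P|$, where $\lambda$ is given by~\eqref{eq:lambda}.
\end{prop}

\begin{proof}
By~\eqref{eq:residual} and Lemma~\ref{lem:growth}, $|\Res[f]|\le C(1+\tau)e^{-\sigma\tau}z$, and the coefficient of $z$ is integrable in time. By Lemma~\ref{lem:correctors}, $\|f(T)-V(T)\|_N<\infty$ for every $T>0$. We fix a small $\ep>0$. Since $k^{-2}=1/(2\lambda\tau)$, Lemma~\ref{lem:V} and Proposition~\ref{prop:barrier}, with $\mu=N$, give
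\begin{equation}
\label{eq:below}
V-f\le C_\ep(1+\log\tau)z\quad\text{for large }\tau.
\end{equation}

Let $h$ be a smooth concave function on $\R$, with $h(0)=0$, $h'$ bounded, and $h''\le-1$ in $[-2,2]$. Let $\chi\in C_c^\infty(0,\infty)$ be nonnegative and equal to $1$ near $r_0$. We define
\[
w_\ep(y)=\ep^2\,h\Big(\frac{r-r_0}\ep\Big)\chi(r).
\]
Then $|w_\ep|+|\Lambda w_\ep|\le C\ep z$ and $\Delta w_\ep\le C\ep z-\mathbf 1_{S_{2\ep}}$, with $C$ independent of $\ep$. As $G$ is increasing and subadditive, and $G(-1)=-1$,
\[
\Res\Big[\frac{w_\ep}k\Big]\ge\frac1k\big(\mathbf 1_{S_{2\ep}}-C\ep z\big).
\]
Thus, by~\eqref{eq:superadditive} and Lemma~\ref{lem:V}, the function $V_\ep=V+C_1w_\ep/k$ satisfies $\Res[V_\ep]\ge-C\ep z/k$ for large times. Since $\int_0^\tau k^{-1}=k(\tau)/\lambda$, Proposition~\ref{prop:barrier} yields
\begin{equation}
\label{eq:above}
f-V_\ep\le\big(C_\ep+C\ep k(\tau)\big)z\quad\text{for large }\tau.
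\end{equation}

Both $V/k$ and $V_\ep/k$ converge uniformly to $\psi$. Dividing~\eqref{eq:below} and~\eqref{eq:above} by $k$ we get
\[
\limsup_{\tau\to\infty}\Big\|\frac{f(\tau)}{k(\tau)}-\psi\Big\|_{L^\infty}\le C\ep.
\]
Since $\ep$ is arbitrary, $f/k\to\psi$ uniformly. Lemma~\ref{lem:transfer} now shows that $\|v(\tau)/\sqrt{2\lambda\tau}-U\|_*\to0$, which is~\eqref{eq:result.critical}.
\end{proof}

\end{document}
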